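\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inndiag}{Inndiag}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\bG}{\mathbf G}
\newcommand{\bT}{\mathbf T}
\newcommand{\Gsc}{\mathbf G_{\mathrm{sc}}}
\newcommand{\Tsc}{\mathbf T_{\mathrm{sc}}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Fbar}{\overline{\mathbb F}_p}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{step}{Step}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the existence of abelian supplements]{A short proof of the existence of abelian supplements in almost simple groups}
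\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Costantini, Lucchini and Nemmi proved that the socle $G_0$ of a finite almost simple group $G$ has an abelian supplement whenever $G/G_0$ is abelian. We give a short proof of a stronger statement: $G_0$ has a supplement $M$ in $\Aut(G_0)$ with $M'\cap G_0=1$. The required abelian supplement is then $G\cap M$.
\end{abstract}

\maketitle

\section{Introduction}

A normal subgroup $N$ of a finite group $G$ need not have a complement, and it is natural to ask how closely a supplement of $N$ can be made to resemble $G/N$. Nilpotency and solubility of $G/N$ pass to every minimal supplement, because such a supplement meets $N$ inside its own Frattini subgroup. Commutativity does not, as one sees from the centre of any non-abelian group of order $p^3$. For the socle of an almost simple group, however, Costantini, Lucchini and Nemmi \cite{CLN} obtained a positive answer.

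\begin{thm}\label{main}
Let $G$ be a finite almost simple group with socle $G_0$, and suppose that $G/G_0$ is abelian. Then $G=AG_0$ for some abelian subgroup $A$ of $G$.
\end{thm}

Their proof uses the classification, by Lucchini, Menegazzo and Morigi \cite{LMM}, of the simple groups $G_0$ over which $\Aut(G_0)$ splits. It then goes through the abelian subgroups of $\Out(G_0)$, family by family, and lifts each of them, by matrix computations in the linear, unitary and untwisted orthogonal groups of even dimension, and by means of Coxeter elements in the other groups.

The proof given here does not examine the subgroups of $\Out(G_0)$ at all, and it uses no result from \cite{CLN} or \cite{LMM}. We construct one subgroup of $\Aut(G_0)$ which serves for every $G$.

\begin{thm}\label{strong}
Let $G_0$ be a finite non-abelian simple group. There are subgroups $K\trianglelefteq M\leq\Aut(G_0)$ such that
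\[
\Aut(G_0)=MG_0,\qquad K\cap G_0=1,\qquad M/K\ \text{is cyclic}.
\]
In particular $M'\cap G_0=1$.
\end{thm}

Theorem \ref{main} follows at once. By Dedekind's law $A=G\cap M$ satisfies $G=AG_0$, and if $G/G_0$ is abelian, then $A'\leq M'\cap G_0=1$. The same subgroup gives information when $G/G_0$ is arbitrary.

\begin{cor}\label{general}
Every finite almost simple group $G$ with socle $G_0$ has a subgroup $H$ such that $G=HG_0$, $H'\cap G_0=1$, and $H\cap G_0$ is cyclic and central in $H$.
\end{cor}

Only the groups of Lie type present any difficulty, and for them the idea is as follows. Given a maximal torus, we can arrange that the field automorphism acts on it as $t\mapsto t^p$ and, outside type $D_n$ with $n$ even, that the graph automorphism acts as $t\mapsto t^{-1}$. These automorphisms then normalize \emph{every} subgroup of the torus. So it suffices to find a torus in which the outer diagonal automorphisms lift isomorphically, and this is a short computation in a lattice. Table \ref{cases} shows where each group is treated.

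\begin{table}[ht]
\caption{\label{cases}The proof of Theorem \ref{strong}. Here $d=|\Inndiag(G_0):G_0|$.}
\begin{tabular}{ll}
\toprule
$G_0$ & Reference\\
\midrule
alternating ($\neq\mathrm{Alt}_6$), sporadic, ${}^2F_4(2)'$, Lie type with $d=1$ & Lemma \ref{easy}\\
Lie type with $d>1$, except for the next two rows & Proposition \ref{cyclic}\\
${}^2D_n(q)$, $n$ even, $q$ odd & Proposition \ref{twisted}\\
$D_n(q)$, $n$ even, $q$ odd & Proposition \ref{untwisted}\\
\bottomrule
\end{tabular}
\end{table}

The tools are classical: the classification of the finite simple groups, Steinberg's description of their automorphisms, the Lang--Steinberg theorem, and the stabilizer of an alcove, which goes back to Iwahori and Matsumoto \cite{IM}. Twisting the Frobenius map so that field and graph automorphisms act on a chosen torus as power maps is a known device; see for instance \cite{BMO}. The relation between the alcove stabilizer and semisimple elements is also well known \cite{Bon,DM}. The use of Weyl group representatives fixed by the field automorphism is shared with \cite{CLN}, and the integer $(q\mp1)/d$ which guides our choice of torus already governs the splitting criterion of \cite{LMM}.

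The paper is organized as follows. Section \ref{sec_pre} disposes of the easy cases, and Section \ref{sec_lie} reduces the others to a question about a torus. We answer that question in Section \ref{sec_cyclic} for all root systems with cyclic fundamental group, and in Sections \ref{sec_2D} and \ref{sec_D} for type $D_n$ with $n$ even. Corollary \ref{general} is proved in Section \ref{sec_cor}.

\section{Notation and preliminary results}\label{sec_pre}

Throughout, $G_0$ is a finite non-abelian simple group, identified with its group of inner automorphisms. Maps act on the left.

\begin{defn}
A \emph{near-complement} of $G_0$ is a subgroup $M$ of $\Aut(G_0)$ such that $\Aut(G_0)=MG_0$ and $M/K$ is cyclic for some $K\trianglelefteq M$ with $K\cap G_0=1$.
\end{defn}

Thus Theorem \ref{strong} says that near-complements exist. For $G_0$ of Lie type, let $d$ be the index of $G_0$ in the group $\Inndiag(G_0)$ of inner-diagonal automorphisms. We regard $\mathrm{Alt}_6$ as $\mathrm{PSL}_2(9)$.

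\begin{lemma}\label{easy}
Unless $G_0$ is of Lie type with $d>1$, it has a near-complement.
\end{lemma}

\begin{proof}
If $G_0$ is alternating of degree other than $6$, sporadic, or ${}^2F_4(2)'$, then $|\Out(G_0)|\leq2$, and we take $K=1$ and $M$ a cyclic supplement. By the classification, every other $G_0$ is of Lie type. The field and graph automorphisms then generate a complement of $\Inndiag(G_0)$ in $\Aut(G_0)$ \cite[Theorem 2.5.1]{GLS}. If $d=1$, we take $M=K$ to be this complement.
\end{proof}

From now on $G_0$ is of Lie type in characteristic $p$, and $d>1$. This excludes the Suzuki and Ree groups, ${}^3D_4(q)$, the types $G_2$, $F_4$, $E_8$, and the types $B_n$, $C_n$, $D_n$ for $p=2$. In particular no exceptional graph automorphism occurs.

\section{Notation for groups of Lie type}\label{sec_lie}

Our references for the standard facts recalled here are \cite{St} and \cite[Chapters 1 and 2]{GLS}. Let $\bG$ be the simple algebraic group of adjoint type over $\Fbar$ associated with $G_0$. Fix a maximal torus $\bT$, with Weyl group $W$, a set $\Delta$ of simple roots, and root elements $x_\alpha(t)$ coming from a Chevalley basis. The cocharacter lattice $Y$ of $\bT$ is the coweight lattice. It contains the coroot lattice $Q$, and $W$ acts trivially on $Y/Q$. Let $\pi\colon\Gsc\to\bG$ be the simply connected covering. The torus $\Tsc=\pi^{-1}(\bT)$ has cocharacter lattice $Q$.

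We identify $\bG$ with its group of inner automorphisms. Let $\Gamma$ be the group of symmetries of the Dynkin diagram. The field automorphism $\phi$, the graph automorphisms $\gamma\in\Gamma$ and the Chevalley involution $\theta$ are the automorphisms of the abstract group $\bG$ given, for $\alpha\in\pm\Delta$, by
\[
\phi\colon x_\alpha(t)\mapsto x_\alpha(t^p),\qquad
\gamma\colon x_\alpha(t)\mapsto x_{\gamma\alpha}(t),\qquad
\theta\colon x_\alpha(t)\mapsto x_{-\alpha}(-t).
\]
The automorphisms of $\bG$ as an algebraic group form the group $\bG\rtimes\Gamma$. It contains $\theta$, and $\theta\in\bG$ if and only if $-1\in W$. We work in
\[
\mathcal A=\bG\rtimes(\Gamma\times\gen\phi),
\]
where $\phi$ has infinite order.

For $w\in W$ let $\dot w\in N_{\bG}(\bT)$ be a representative which is a product of the elements $n_\alpha=x_\alpha(1)x_{-\alpha}(-1)x_\alpha(1)$, $\alpha\in\Delta$. Each $n_\alpha$ is fixed by $\phi$. It is also fixed by $\theta$, which acts on the corresponding $\mathrm{SL}_2$ as the inverse transpose map. Together with the defining formulae, this gives:
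\begin{equation}\label{commute}
\text{$\phi$ and $\theta$ commute with each other, with $\Gamma$, and with every $\dot w$;}
\end{equation}
\begin{equation}\label{power}
\phi(t)=t^p\quad\text{and}\quad\theta(t)=t^{-1}\quad\text{for all }t\in\bT.
\end{equation}

Steinberg's theorem on automorphisms \cite[Section 2.5]{GLS} can now be stated as follows. There are $q=p^m$ and $\gamma\in\Gamma$ with $\gamma^2=1$ such that, for $F=\gamma\phi^m$, we have $G_0=\pi(\Gsc^F)$ and $\Inndiag(G_0)=\bG^F$, and restriction to $G_0$ induces an isomorphism
\begin{equation}\label{aut}
C_{\mathcal A}(F)/\gen F\cong\Aut(G_0).
\end{equation}
The group $G_0$ is \emph{twisted} if $\gamma\neq1$. By the Lang--Steinberg theorem, the map $g\mapsto gF(g)^{-1}$ is surjective on $\bG$, so the coset $\bG\gamma\phi^m$ is a single class under conjugation by $\bG$. Hence, on replacing $G_0$ by a conjugate, \emph{these statements hold for every $F\in\bG\gamma\phi^m$}. We shall choose $F$ in this coset to suit our purpose.

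Let $R$ be the ring of rational numbers with denominator prime to $p$. Fixing an isomorphism $\Fbar^\times\cong R/\ZZ$, we identify $\bT$ with $RY/Y$ and $\Tsc$ with $RQ/Q$. If $F$ normalizes $\bT$, then it acts through a linear map on $Y$, again denoted by $F$. Here $\phi$, $\theta$ and $\dot w$ act as $p$, $-1$ and $w$. The next lemma is well known.

\begin{lemma}\label{diag}
Let $F\in\bG\gamma\phi^m$ normalize $\bT$, and put $D=Y/(Q+(F-1)Y)$. Then $\bT^F=\{v+Y\mid v\in RY,\ (F-1)v\in Y\}$. There is an isomorphism $\bG^F/G_0\to D$ which sends the coset of $v+Y\in\bT^F$ to the class of $(F-1)v$.
\end{lemma}

\begin{proof}
Let $g\in\Gsc$ with $\pi(g)\in\bG^F$. Then $g^{-1}F(g)\in\ker\pi\leq\Tsc$, so by the Lang--Steinberg theorem $g^{-1}F(g)=t^{-1}F(t)$ for some $t\in\Tsc$. Thus $gt^{-1}\in\Gsc^F$, and it follows that $\bG^F=G_0\bT^F$. Moreover $G_0\cap\bT^F=\pi(\Tsc^F)$.

The description of $\bT^F$ is immediate. On $Y$ and on $Q$ the map $F$ is divisible by $p$, so $F-1$ is bijective on $RY$ and on $RQ$. Hence $v\mapsto(F-1)v$ induces isomorphisms $\bT^F\to Y/(F-1)Y$ and $\Tsc^F\to Q/(F-1)Q$. Under these, $\pi$ corresponds to the map induced by $Q\subseteq Y$, whose cokernel is $D$.
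\end{proof}

We can now state the reduction on which the proof rests.

\begin{lemma}\label{criterion}
Suppose that $F\in\bG\gamma\phi^m$ normalizes $\bT$ and commutes with $\phi$, and that $X\leq\bT^F$ maps isomorphically onto $D$. If $G_0$ is untwisted, suppose also that $\bG$ has a complement $\Sigma$ in $\bG\Gamma$ which centralizes $F$ and $\phi$ and normalizes $X$. Then $G_0$ has a near-complement.
\end{lemma}

\begin{proof}
If $G_0$ is twisted, put $\Sigma=1$. Let $K=X\Sigma$ and $M=K\gen\phi$. By \eqref{power}, $\phi$ normalizes $X$. So $K\trianglelefteq M\leq C_{\mathcal A}(F)$ and $M/K$ is cyclic.

Modulo $\bG$, the group $C_{\mathcal A}(F)$ lies in $C_\Gamma(\gamma)\times\gen\phi$. This is the image of $\gen{\Sigma,\phi,F}$, since $C_\Gamma(\gamma)=\gen\gamma$ when $\gamma\neq1$. As $C_{\mathcal A}(F)\cap\bG=\bG^F=G_0X$, we obtain
\[
C_{\mathcal A}(F)=G_0M\gen F.
\]
Next, $K\leq\bG\Gamma$ and $\bG\Gamma\cap G_0\gen F=G_0$, while $K\cap\bG=X$. Therefore
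\[
K\cap G_0\gen F=K\cap G_0=X\cap G_0=1.
\]
By \eqref{aut}, the image of $M$ in $\Aut(G_0)$ is a near-complement.
\end{proof}

\section{Groups with cyclic fundamental group}\label{sec_cyclic}

Here $Y/Q$ is cyclic. This covers every type except $D_n$ with $n$ even.

We need one fact about root systems. The group $Y\rtimes W$ of affine maps $v\mapsto wv+\mu$ permutes the alcoves of $Y\otimes\mathbb R$, and its normal subgroup $Q\rtimes W$ permutes them simply transitively. So the stabilizer $\Omega$ of an alcove is a complement of $Q\rtimes W$, that is,
\begin{equation}\label{alcove}
\Omega\to Y/Q,\qquad (v\mapsto wv+\mu)\longmapsto\mu+Q,
\end{equation}
is an isomorphism \cite[Chapter VI, \S2, nos.\ 1 and 3]{Bou}.

\begin{prop}\label{cyclic}
If $Y/Q$ is cyclic, then $G_0$ has a near-complement.
\end{prop}

\begin{proof}
If $\Gamma\neq1$, the type is $A_n$ with $n\geq2$, $D_n$ with $n$ odd, or $E_6$. Then $|\Gamma|=2$ and $-1\notin W$, so $\bG\Gamma=\bG\rtimes\gen\theta$. Hence, for any $w\in W$, we may take
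\[
F=\dot w\phi^m,\ \ k=q\quad\text{($G_0$ untwisted)},\qquad
F=\dot w\theta\phi^m,\ \ k=-q\quad\text{($G_0$ twisted)}.
\]
In both cases $F$ acts on $Y$ as $kw$. Let $Y/Q$ have order $N$ and generator $\nu+Q$. Then $D=Y/(Q+(k-1)Y)$ is cyclic of order $d=(N,k-1)$.

By \eqref{commute}, $F$ commutes with $\phi$ and $\theta$. By \eqref{power}, $\theta$ normalizes every subgroup of $\bT$. So in the untwisted case $\Sigma=\gen\theta$ (or $\Sigma=1$, if $\Gamma=1$) meets the requirements of Lemma \ref{criterion} whatever $X$ is. It remains to choose $w$ and an element $x\in\bT^F$ with $x^d=1$ whose image generates $D$; we then take $X=\gen x$.

\begin{step}
We choose $w$.
\end{step}

Put $l=(k-1)/d$, so that $(l,N/d)=1$. Write $d=ab$, where $b$ is the largest divisor of $d$ prime to $l$. Every prime divisor of $a$ divides $l$, and so divides neither $b$ nor $N/d$. Thus $(a,N/a)=1$. Let $\tau\in\Omega$ have order $a$, and write
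\[
\tau(v)=wv+\mu\qquad(w\in W,\ \mu\in Y).
\]
This defines $w$. By \eqref{alcove}, $\mu+Q$ has order $a$.

\begin{step}
We construct $x$.
\end{step}

Let $v$ be the barycentre of the $\gen\tau$-orbit of $\nu/b$, and let $y=dv$. Since $\tau^i(\nu/b)=w^i\nu/b+\tau^i(0)$ and $\tau^i(0)\in Y$, we have
\[
v=\frac1a\sum_{i=0}^{a-1}\tau^i(\nu/b),\qquad
y=\sum_{i=0}^{a-1}\bigl(w^i\nu+b\,\tau^i(0)\bigr)\in a\nu+Q+bY.
\]
In particular $y\in Y$. As $d$ divides $k-1$, it is prime to $p$, so $x=v+Y$ is an element of $\bT$ with $x^d=1$. From $\tau(v)=v$ we get $wv=v-\mu$, whence
\[
z:=(F-1)v=(k-1)v-k\mu=ly-k\mu\in Y.
\]
Thus $x\in\bT^F$, and its image in $D$ is the class of $z$.

\begin{step}
We show that $z$ generates $D$.
\end{step}

It suffices to show that $z$ is non-zero in $D/rD=Y/(Q+rY)$ for each prime $r$ dividing $d$. This group has order $r$ and is generated by $\nu$.

If $r\mid a$, then $r\mid l$ and $k\equiv1\pmod r$, so $z\equiv-\mu$. This is non-zero, because $\gen{\mu+Q}$ has index $N/a$ in $Y/Q$ and $r\nmid N/a$.

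If $r\mid b$, then $r\nmid la$. So $\mu\equiv0$, since $\mu+Q$ has order prime to $r$, and $z\equiv ly\equiv la\nu\not\equiv0$.
\end{proof}

\section{${}^2D_n(q)$, $n$ even}\label{sec_2D}

Here $n\geq4$ is even and $q$ is odd. We use the coordinates of \cite[Planche IV]{Bou}. Thus $Y=\ZZ^n\cup(h+\ZZ^n)$ with $h=\frac12(1,\dots,1)$, and $Q$ consists of the vectors of $\ZZ^n$ with even coordinate sum. The group $Y/Q$ is elementary abelian of order $4$, and $W$ is the group of signed permutations with an even number of sign changes. We may assume that $\gamma$ changes the sign of the last coordinate.

\begin{prop}\label{twisted}
If $n$ is even and $q$ is odd, then ${}^2D_n(q)$ has a near-complement.
\end{prop}

\begin{proof}
Choose $w\in W$ so that $w\gamma$ is the map $(t_1,\dots,t_n)\mapsto(-t_n,t_1,\dots,t_{n-1})$. Then $F=\dot w\gamma\phi^m$ commutes with $\phi$. It acts on $Y$ as $qw\gamma$, and hence on $Y/Q$ as $\gamma$. So $Q+(F-1)Y=Q+(\gamma-1)Y=\ZZ^n$, and $D=Y/\ZZ^n$ has order $2$. For $v=\frac12(1,0,1,0,\dots,1,0)$ we have $2v\in Y$ and
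\[
(F-1)v=\tfrac12(-1,q,-1,q,\dots,-1,q)\in Y\setminus\ZZ^n.
\]
Therefore Lemma \ref{criterion} applies with $X=\gen{v+Y}$.
\end{proof}

\section{$D_n(q)$, $n$ even}\label{sec_D}

Again $n\geq4$ is even and $q$ is odd. Let $\omega_1,\omega_{n-1},\omega_n$ be the fundamental coweights attached to the three end nodes of the diagram. They represent the three non-zero elements of $Y/Q\cong C_2\times C_2$, and they are permuted by $\Gamma$. This includes the case $n=4$, where $\Gamma\cong\mathrm{Sym}_3$.

\begin{prop}\label{untwisted}
If $n$ is even and $q$ is odd, then $D_n(q)$ has a near-complement.
\end{prop}

\begin{proof}
Since $-1\in W$, we have $\theta\in\bG$. Take $F=\phi^m$ if $q\equiv3\pmod4$, and $F=\theta\phi^m$ if $q\equiv1\pmod4$. Then $F$ acts on $Y$ as multiplication by an integer $k\equiv3\pmod4$, and $D=Y/Q$. The three elements
\[
\tfrac12(\omega_i+\omega_j)+Y\qquad(i,j\in\{1,n-1,n\},\ i<j),
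\]
together with the identity, form a $\Gamma$-invariant subgroup $X$ of $\bT$ of order $4$. As $(k-1)/2$ is odd,
\[
(F-1)\tfrac12(\omega_i+\omega_j)=\tfrac{k-1}2(\omega_i+\omega_j)\in\omega_i+\omega_j+Q.
\]
So $X$ lies in $\bT^F$ and maps isomorphically onto $D$. By \eqref{commute}, both $\phi$ and $\Gamma$ commute with $F$, and $\Gamma$ commutes with $\phi$. Therefore Lemma \ref{criterion} applies with $\Sigma=\Gamma$.
\end{proof}

Lemma \ref{easy} and Propositions \ref{cyclic}, \ref{twisted} and \ref{untwisted} cover all finite non-abelian simple groups. This proves Theorem \ref{strong}, and with it Theorem \ref{main}.

\section{Proof of Corollary \ref{general}}\label{sec_cor}

\begin{proof}[Proof of Corollary \ref{general}]
We have $G_0\leq G\leq\Aut(G_0)$. Take $K$ and $M$ as in Theorem \ref{strong} and put $H=G\cap M$. Then $G=G\cap MG_0=HG_0$. Since $H'\leq M'\leq K$, we have $H'\cap G_0=1$, and so $[H,H\cap G_0]\leq H'\cap G_0=1$. Finally, $H\cap G_0$ meets $K$ trivially, so it embeds in the cyclic group $M/K$.
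\end{proof}

\end{document}
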